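\documentclass[12pt, reqno]{amsart}

\usepackage[a4paper, margin = 2.5cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\half}{\tfrac{1}{2}}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROPOSITION}[THEOREM]{Proposition}
\newtheorem{COROLLARY}[THEOREM]{Corollary}

\begin{document}

\title[]{Global action-angle variables for the van~Diejen--Toda chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

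\begin{abstract}
We construct global action-angle variables for the relativistic Toda chains with van Diejen's four-parameter boundary interactions. A chain with one confining wall is shown to be symplectically isomorphic to an open part of $n$ non-interacting copies of the one-particle system. For a repulsive wall we invert the action-angle map explicitly, which yields the Ruijsenaars dual system, the factorized scattering map, and the solution of a discrete time Toda lattice. For the nine-parameter chain with two repulsive walls we prove that Birkhoff coordinates exist on the whole phase space. We deduce that Kolmogorov's non-degeneracy condition holds almost everywhere, and that a Weyl group of type $D_6$, which mixes the couplings of the two walls, acts by canonical equivalences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{SEC:Intro}
In the paper that introduced the relativistic Toda chains \cite{R90}, Ruijsenaars also solved the open chain completely. He built a global action-angle map, and read off from it the scattering and a dual integrable system. Integrable boundary interactions were found by Suris \cite{S90}, and van Diejen enlarged them to a family with nine couplings \cite{D94, D95}. Transfer matrices are known for several subfamilies \cite{S90, KT, LL}, and the quantum chain with one boundary has been diagonalized on a lattice \cite{DE}. Much less is known about the classical motion. Pusztai \cite{Pu} found a Lax pair and a solution algorithm for a one-sided subfamily with one parameter. He asked for its action-angle variables, its scattering theory, its dual system and a discrete time interpretation. We answer these questions for the four-parameter boundary interaction, and then give a global normal form for the chain carrying such an interaction at both ends.

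Let $n \geq 2$, and let $P = \bR^{2 n}$ have coordinates $q_j, \theta_j$ and symplectic form $\omega = \sum_j \dd q_j \wedge \dd \theta_j$. By a \emph{wall} we mean a quadruple $(a, b, c, k) \in \bR^4$ such that the first of the polynomials
\be\label{WZ}
    W(w) = 1 + a w + b w^2 + c k w^3 + k^2 w^4,
    \qquad
    Z(w) = c w + 2 k w^2
\ee
is positive for $w > 0$. Given a left wall and a right wall, labelled by $-$ and $+$, put
\[
    G_0 = W_-(e^{q_1}), \qquad
    G_j = 1 + e^{q_{j + 1} - q_j} \quad (1 \leq j < n), \qquad
    G_n = W_+(e^{-q_n}).
\]
The van Diejen--Toda Hamiltonian is
\be\label{H}
\begin{split}
    H = \sum_{j = 1}^n \cosh(\theta_j) \sqrt{G_{j - 1} G_j}
    & + \half \big( Z_-(e^{q_1}) + k_- e^{q_1 + q_2} \big) \\
    & + \half \big( Z_+(e^{-q_n}) + k_+ e^{-q_{n - 1} - q_n} \big).
\end{split}
\ee
Here the speed of light and the nearest neighbour coupling, which is the ninth parameter, have been scaled to $1$. We describe a wall by the coefficients of $W$ instead of its roots; compare \cite[Section 1]{Pu} and \cite[Section 7]{DE}. The zero wall is a free end. The Hamiltonian $H_\kappa$ of \cite{Pu} has a free left end and the right wall $(0, 1 + \kappa^2, 0, \kappa)$.

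We call a wall \emph{confining} if $2 \sqrt{W(w)} + Z(w) \to +\infty$ as $w \to \infty$. This always holds if $k > 0$. It fails if $k < 0$, because $4 W - Z^2$ has degree at most two. We call a confining wall \emph{repulsive} if $a + c > 0$ or $a = c = 0$. Every non-zero wall with $a, b, c, k \geq 0$ is repulsive. In particular this covers $W = \prod_{i = 1}^4 (1 + \beta_i w)$ with arbitrary $\beta_i > 0$ and $k > 0$, as well as the wall of $H_\kappa$ with $\kappa \geq 0$.

Our first main result, Theorem~\ref{THM:one_wall}, concerns the chain with one confining wall. It decouples the chain into $n$ copies of the one-particle system by a global symplectomorphism. If $a + c \geq 0$, this gives action-angle variables $(\lambda, \psi)$ with $H = \sum_j \cosh \lambda_j$, and Theorem~\ref{THM:inverse} expresses the original variables through them by Hankel determinants. The dual system and the scattering map follow. Our second main result, Theorem~\ref{THM:Birkhoff}, concerns the chain with two repulsive walls. It provides a symplectomorphism from $P$ onto $\bR^{2 n}$ under which $H$ becomes an analytic function of the $n$ harmonic oscillator actions, and these actions are explicit integrals. As consequences, the chain satisfies the hypothesis of the KAM theorem almost everywhere, and couplings can be moved from one wall to the other without changing the dynamical system.

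The closest earlier results are the following. Besides the open chain, \cite{R90} treats chains of types $C_n$ and $BC_n$ obtained by folding, which have no essential couplings. Dual systems for the non-relativistic chains of types $B$, $C$, $D$ were constructed by Sechin and Vasilev \cite{SV}. Quantum counterparts of our dual system and scattering map are due to van Diejen and Emsiz \cite{DE}. The link between quantum relativistic Toda Hamiltonians, Koornwinder operators and discrete time $Q$-systems is due to Di Francesco and Kedem \cite{DK}. Global Birkhoff coordinates and Kolmogorov's condition were established for the non-relativistic periodic Toda lattice by Henrici and Kappeler \cite{HK08, HK06}, and Henrici obtained Birkhoff coordinates for Dirichlet boundary conditions by embedding into the periodic lattice \cite{He}. We are not aware of corresponding results for \eqref{H} with general couplings.

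Our approach uses neither folding nor a large Lax matrix. To a wall we attach a cubic surface, and to a state of the one-sided chain a polynomial curve together with $n$ of its points of intersection with the surface. Several ingredients are adapted from known methods. The recursion in the particle number is a version of Moser's continued fraction \cite{Mo}. The resulting space is a real form of a transverse Hilbert scheme \cite{AH, BF}. The function $T$ of Section~\ref{SEC:two_walls} and the separated variables follow Sklyanin \cite{Sk88, Sk95}. Symplectic forms are computed by residues in the spirit of Krichever and Phong \cite{KP}, and the actions are gap integrals as in Flaschka and McLaughlin \cite{FM}. Apart from classical facts on Riemann surfaces, the only outside result needed for the main theorems is a linearization theorem of Karshon and Ziltener \cite{KZ}.

In Section~\ref{SEC:dynamics} we introduce the variables and the cubic surface. There we also define the discrete time lattice, and show that the flow of $H_\kappa$ is incomplete for $\kappa < 0$, as the numerical experiments mentioned in \cite{Pu} suggested. Section~\ref{SEC:one_wall} treats one wall and Section~\ref{SEC:two_walls} treats two. Section~\ref{SEC:Discussion} lists what remains open.

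\section{Geometry of the walls}\label{SEC:dynamics}
We first remove the square roots from \eqref{H}. In the new variables each wall enters only through a one-particle system.

\subsection{A change of variables}
With a wall we associate the one-particle system
\be\label{S}
\begin{gathered}
    S = \{ (u, v) \in \bR^2 \mid u > 0, \ u v > k \}, \qquad
    \omega_S = \frac{\dd u \wedge \dd v}{u v - k}, \\
    h(u, v) = \frac{u^2 + v^2 + a u + c v + b}{u v - k}.
\end{gathered}
\ee
The substitution $v = u x + k / u$, $x > 0$, gives
\be\label{h_x}
    \omega_S = \dd \ln u \wedge \dd \ln x, \qquad
    h = x + W(1 / u) x^{-1} + Z(1 / u).
\ee
The one-particle time reversal $x \mapsto W(1 / u) / x$ preserves $h$ and reverses $\omega_S$.

On $P$ put $u_j = e^{q_j}$ and $x_j = e^{\theta_j} \sqrt{G_j / G_{j - 1}}$, as in \cite{S90, Pu}. The form $\sum_j \ln(G_j / G_{j - 1}) \, \dd q_j$ is closed, so $\omega = \sum_j \dd \ln u_j \wedge \dd \ln x_j$. Twice the $j$th summand of \eqref{H} equals $x_j G_{j - 1} + G_j / x_j$. Define $v_j$ by
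\be\label{v}
    \frac{1}{v_1} = \frac{1}{u_1 x_1} + k_- u_1, \qquad
    v_j = u_j x_j \quad (1 < j < n), \qquad
    v_n = u_n x_n + \frac{k_+}{u_n}.
\ee
Applying \eqref{h_x} at both ends, we obtain the following.

\begin{LEMMA}\label{LEM:uv}
The variables $(u_1^{-1}, v_1^{-1}) \in S_-$, $(u_j, v_j) \in (0, \infty)^2$ for $1 < j < n$, and $(u_n, v_n) \in S_+$ are global coordinates on $P$. In these coordinates
\begin{align}
    \omega & = \omega_{S_-} + \sum_{j = 2}^{n - 1} \frac{\dd u_j \wedge \dd v_j}{u_j v_j} + \omega_{S_+}, \label{omega_uv} \\
    2 H & = h_-(u_1^{-1}, v_1^{-1}) + \sum_{j = 2}^{n - 1} \Big( \frac{u_j}{v_j} + \frac{v_j}{u_j} \Big) + h_+(u_n, v_n)
        + \sum_{j = 1}^{n - 1} \Big( \frac{u_{j + 1}}{v_j} + \frac{v_{j + 1}}{u_j} \Big). \label{H_uv}
\end{align}
\end{LEMMA}

At a free end the boundary terms have the same form as the bulk terms.

\subsection{The cubic surface}
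Let $E = z + z^{-1}$ be a spectral parameter. When $E > 2$ we write $E = 2 \cosh \lambda$ with $\lambda > 0$. For $\xi = (u, v)$ put
\be\label{N}
    \ell_z(\xi) = z u - v, \qquad
    N(\xi) = E u v - u^2 - v^2 = -\ell_z(\xi) \ell_{1 / z}(\xi),
\ee
and $\langle \xi, \xi' \rangle = N(\xi + \xi') - N(\xi) - N(\xi')$. The involution $\rho(u, v) = (-v, -u)$ preserves $N$, and $\ell_z(\rho \xi) = z \ell_{1 / z}(\xi)$. Given a wall, set $s = a + c$, $r = a - c$ and
\be\label{Delta}
    o = \frac{s \, (1, 1)}{2 (E - 2)} + \frac{r \, (-1, 1)}{2 (E + 2)},
    \qquad
    \Delta(E) = k E + b + \frac{s^2}{4 (E - 2)} - \frac{r^2}{4 (E + 2)}.
\ee
Then
\be\label{o}
    \langle o, \xi \rangle = a u + c v, \qquad
    \ell_z(o) = \frac{s z}{2 (z - 1)} - \frac{r z}{2 (z + 1)},
\ee
and $\rho o$ is obtained from $o$ by changing the sign of $s$. The cubic polynomial of the wall is
\be\label{F}
\begin{split}
    \cF(E, \xi) & = N(\xi) - a u - c v - b - k E \\
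    & = (u v - k) (E - h(\xi)) = N(\xi - o) - \Delta(E).
\end{split}
\ee
Let $\Sigma = \{ \cF = 0 \} \subset \bR^3$. Let $K = \{ (E, \xi) \mid \xi \in S, \ E \geq h(\xi) \}$ be the epigraph of $h$, and $K_E \subset \bR^2$ its slice at height $E$.

\begin{LEMMA}\label{LEM:K}
A confining wall has the following properties.
\begin{enumerate}
\item[(i)] $K$ is open and closed in $\{ \cF \geq 0 \}$.
\item[(ii)] If $E > 2$, then $\Delta(E) > 0$. A point $\xi$ with $\cF(E, \xi) \geq 0$ belongs to $K_E$ if and only if $\ell_{e^\lambda}(\xi - o) > 0$.
\item[(iii)] If $E \leq 2$, then $K_E$ is either empty or equal to $\{ \xi \mid \cF(E, \xi) \geq 0 \}$. It is empty for $E < -2$, and it is empty for all $E \leq 2$ if $s \geq 0$.
\item[(iv)] The quadruple $(c, b, a, k)$ is also a confining wall.
\end{enumerate}
\end{LEMMA}

\begin{proof}
Since $k \geq 0$, the set $S$ lies in the open positive quadrant. By \eqref{F}, $K$ is the intersection of $\{ \cF \geq 0 \}$ with the open set $\bR \times S$. On a bounded subset of $K$, the inequality $h \geq (2 \sqrt{W} + Z)(1 / u)$ keeps $u$ away from $0$, and then \eqref{h_x} keeps $x$ away from $0$. Hence $K$ is closed in $\bR^3$, which proves (i).

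Let $E > 2$. For large $t$ both $(t, t)$ and $(-t, -t)$ satisfy $\cF \geq 0$, and only the first lies in $K_E$. So the set $\{ N(\xi - o) \geq \Delta \}$ is disconnected. It would be star-shaped if $\Delta \leq 0$. Thus $\Delta > 0$, and the set has two components, distinguished by the sign of $\ell_{e^\lambda}(\xi - o)$. This proves (ii).

For $|E| \leq 2$ the function $\cF(E, \cdot)$ is concave, so $\{ \cF(E, \cdot) \geq 0 \}$ is connected and (i) applies. For $E < -2$ it is convex in the direction $(1, -1)$. Starting from any point, it is therefore non-decreasing along a ray that leaves the positive quadrant, and (i) gives $K_E = \emptyset$. For $E = 2$ and $s \geq 0$ the direction $(-1, -1)$ serves the same purpose. This proves (iii).

For $(c, b, a, k)$ the function \eqref{S} is $h'(u, v) = h(v, u)$, whose epigraph is closed. Hence $h' \to +\infty$ at every boundary point of $S$. Letting $x \to 0$ in \eqref{h_x}, we see that the new $W$ is positive. Moreover, an upper bound on $h'$ and on $u$ bounds $v$, by \eqref{F}. So $h' \to +\infty$ as $u \to 0$, uniformly in $v$, which is the confining property.
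\end{proof}

If $a = c = 0$, then $W = (1 - k w^2)^2 + \Delta(2) w^2$. For such a confining wall we therefore also have $\Delta(2) > 0$.

\subsection{Continuous and discrete time}

\begin{PROPOSITION}\label{PROP:complete}
If each wall is confining or zero, the flow of $H$ is complete. If both walls are confining, the sets $\{ H \leq C \}$ are compact. If the left wall is zero and $k_+ < 0$, the flow is incomplete.
\end{PROPOSITION}

\begin{proof}
Group $Z_- / 2$ with the first summand of \eqref{H} and $Z_+ / 2$ with the last. Under the first hypothesis all terms are then bounded below, so each is bounded above on $\{ H \leq C \}$. A confining left wall bounds $q_1$ from above, and a confining right wall bounds $q_n$ from below. Hence $Z_\pm$, $G_0^{\pm 1}$ and $G_n^{\pm 1}$ are bounded, and then so are all $\theta_j$ and $G_j$. The velocities $\dot{q}_j = \sinh(\theta_j) \sqrt{G_{j - 1} G_j}$ are bounded, which gives completeness. With two confining walls, the upper bounds on $q_{j + 1} - q_j$ bound all positions.

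For the last claim write $(u, v) = (u_n, v_n)$ and drop the label $+$. The brackets
\[
    \{ u, v \} = u v - k, \qquad \{ u, h \} = 2 v + c - h u, \qquad \{ v, h \} = h v - 2 u - a
\]
are polynomial. By \eqref{H_uv} the equations of motion thus extend smoothly to all $(h, u, v) \in \bR^3$. In the one-particle system with Hamiltonian $h / 2$ and $h = E$ we have
\[
    4 \dot{u}^2 = (E u - c)^2 - 4 (u^2 + a u + b + k E).
\]
This quadratic in $u$ has discriminant $16 (E^2 - 4) \Delta(E)$, which is negative for large $E$ because $k < 0$. For small $x$ the energy is large and $\dot{u} < 0$, so $u$ becomes negative in finite time. Now substitute $(u_j, v_j) / \epsilon$ for $(u_j, v_j)$, $j < n$. The equations depend smoothly on $\epsilon$, and at $\epsilon = 0$ they split into this one-particle system and a complete chain without walls. So $u$ also becomes negative in finite time for small $\epsilon > 0$, and the trajectory leaves $P$.
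\end{proof}

Suppose that each wall is confining or zero. By Lemmas~\ref{LEM:uv} and \ref{LEM:K}(iv), the exchange $u_j \leftrightarrow v_j$ is an anti-symplectic, energy preserving map onto the chain in which $a_\pm$ and $c_\pm$ are interchanged. Let $\cD$ be this exchange followed by the time reversal $\theta \mapsto -\theta$, that is, by $x_j \mapsto G_j / (G_{j - 1} x_j)$. Write $u_j(l)$ for the value of $u_j$ after $l \in \bZ$ applications of $\cD$. At step $l$ the value of $v_j$ is $u_j(l + 1)$, and the value of its time reverse is $u_j(l - 1)$. So \eqref{v} gives the following extension of Suris' discrete time lattices \cite{S90}.

\begin{PROPOSITION}\label{PROP:discrete}
The map $\cD$ is symplectic and preserves the energy. Its orbits obey
\be\label{discrete}
\begin{gathered}
    u_j(l + 1) u_j(l - 1) = u_j^2 \, G_j / G_{j - 1} \qquad (1 < j < n), \\
    \big( u_n(l + 1) u_n - k_+ \big) \big( u_n(l - 1) u_n - k_+ \big) = u_n^4 \, G_n / G_{n - 1}, \\
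    \big( 1 / (u_1(l + 1) u_1) - k_- \big) \big( 1 / (u_1(l - 1) u_1) - k_- \big) = u_1^{-4} \, G_0 / G_1,
\end{gathered}
\ee
where $u_j$, $G_j$ and the couplings are taken at step $l$.
\end{PROPOSITION}

Thus $\cD^2$ is always a symmetry of $H$, and $\cD$ itself is one if $a_\pm = c_\pm$, as for $H_\kappa$.

\section{Chains with one wall}\label{SEC:one_wall}
In this section the left wall is zero and the right wall is confining. We drop the label $+$. We also allow $n = 1$, with $P = S$ and $2 H = h$.

\subsection{Spectral transform}
We add the particles one at a time, starting at the wall. Put $\gamma_1 = (u_n, v_n)$, $B_1 = E - h(u_n, v_n)$ and $C_1 = u_n v_n - k$. For $2 \leq m \leq n$, with $(u, v) = (u_{n + 1 - m}, v_{n + 1 - m})$, define polynomials in $E$ by
\be\label{recursion}
    \gamma_m = \gamma_{m - 1} + B_{m - 1} \, \rho^{m - 1}(u, v), \qquad
    C_m = u v B_{m - 1}, \qquad
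    \cF(E, \gamma_m) = B_m C_m.
\ee
The division is possible because $\gamma_m \equiv \gamma_{m - 1}$ modulo $B_{m - 1}$. Inductively, $\gamma_m$ has degree $m - 1$ and $B_m$ is monic of degree $m$. We also put
\be\label{X}
    X_m = (U_m, V_m) = \rho^{m - 1}(\gamma_m - o), \qquad A_m(z) = \ell_z(X_m),
\ee
so that
\be\label{det}
    -A_m(z) A_m(z^{-1}) = N(X_m) = \Delta + B_m C_m.
\ee
Since $X_m = \rho X_{m - 1} + B_{m - 1} (u, v)$, the leading term of $X_m$ is $(u, v) E^{m - 1}$, and
\be\label{B_rec}
    u v B_m = N(u, v) B_{m - 1} - \langle (v, u), X_{m - 1} \rangle + C_{m - 1}.
\ee
Comparing the subleading coefficients with \eqref{H_uv}, we find
\be\label{B&H}
    B_n = E^n - 2 H E^{n - 1} + \cdots.
\ee

Let $\cM_m$ be the set of pairs $(B, \gamma)$ with the following properties. The polynomial $B$ is monic of degree $m$, with real roots $E_1 > \dots > E_m$. The map $\gamma \colon \bR \to \bR^2$ is polynomial of degree less than $m$. The points $p_j = (E_j, \gamma(E_j))$ lie on $\Sigma$, and
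\be\label{alternation}
    p_j \in K \iff j \equiv m \pmod 2.
\ee
By Lagrange interpolation, $\cM_m$ is simply the set of $m$-tuples of points of $\Sigma$ with decreasing heights that satisfy \eqref{alternation}. For $m \geq 2$ the slice $K_{E_{m - 1}}$ contains $K_{E_m} \neq \emptyset$, while $p_{m - 1} \notin K$. So Lemma~\ref{LEM:K}(iii) gives $E_{m - 1} > 2$. If $s \geq 0$, it gives $E_m > 2$ as well.

\begin{LEMMA}\label{LEM:bijection}
The pair $(B_m, \gamma_m)$ maps the space $(0, \infty)^{2 m - 2} \times S$ of the last $m$ particles bijectively onto $\cM_m$.
\end{LEMMA}

\begin{proof}
The case $m = 1$ holds because $K \cap \Sigma$ is the graph of $h$. Let $m \geq 2$. For a polynomial curve $\gamma$ of degree less than $m$, write its coefficient of $E^{m - 1}$ as $\rho^{m - 1}(u, v)$, and put
\[
    \Pi(E) = \cF(E, \gamma(E)) = u v E^{2 m - 1} + \cdots.
\]
Call a number $E$ with $\Pi(E) \geq 0$ \emph{inner} if $(E, \gamma(E)) \in K$, and \emph{outer} otherwise. By Lemma~\ref{LEM:K}(i), the type is constant on any interval on which $\Pi \geq 0$. If $u v > 0$, then large values of $E$ are inner exactly when $(-1)^{m - 1} u > 0$.

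Suppose $(B_{m - 1}, \gamma_{m - 1}) \in \cM_{m - 1}$ has roots $E'_1 > \dots > E'_{m - 1}$. Let $u, v > 0$, take $\gamma = \gamma_m$, and put $E'_0 = +\infty$. For $0 \leq j < m$, the number $E'_j$ is inner exactly when $j \equiv m - 1$. Hence $\Pi$ is negative at some $\eta_j \in (E'_j, E'_{j - 1})$ for each $1 \leq j < m$. Having odd degree, it is also negative at some $\eta_m < E'_{m - 1}$. Thus $B_m(\eta_j)$ has sign $(-1)^j$, and $B_m$ has one root $E_j$ in each interval $(\eta_j, \eta_{j - 1})$, where $\eta_0 = +\infty$. Between $E_j$ and $E'_{j - 1}$ we have $\Pi \geq 0$, so these two numbers have the same type. Therefore $(B_m, \gamma_m) \in \cM_m$.

Conversely, let $(B, \gamma) \in \cM_m$ and write $\Pi = B C$, where $\deg C < m$. By \eqref{alternation}, $\Pi$ is negative at some $\eta_j \in (E_{j + 1}, E_j)$ for each $j < m$. It is also negative at some $\eta_m < E_m$, since $E_m$ is inner and no number below $-2$ is inner. Thus $C(\eta_j)$ has sign $(-1)^{j - 1}$. It follows that $u v > 0$ and $C = u v \tilde{B}$, with $\tilde{B}$ monic and having one root $E'_j$ in each interval $(\eta_{j + 1}, \eta_j)$. As $\Pi \geq 0$ on $[E_1, \infty)$, large values of $E$ are inner exactly when $m$ is odd, so $u, v > 0$. As $\Pi \geq 0$ between $E'_j$ and $E_{j + 1}$, the pair $(\tilde{B}, \gamma - \tilde{B} \rho^{m - 1}(u, v))$ lies in $\cM_{m - 1}$. Together with $(u, v)$ it is the unique preimage of $(B, \gamma)$ under \eqref{recursion}.
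\end{proof}

On the smooth part of $\Sigma$ let $\Omega$ be the Poincar\'e residue of $\dd E \wedge \dd u \wedge \dd v / \cF$. On the graph of $h$ it equals $\omega_S$. Over $E > 2$, the last expression in \eqref{F} gives
\be\label{Omega}
    \Omega = \dd \lambda \wedge \dd \ln |\ell_{e^\lambda}(\xi - o)|
    = -\dd \lambda \wedge \dd \ln |\ell_{e^\lambda}(\rho (\xi - o))|.
\ee
The points $p_j$ lie in these two parts of $\Sigma$, and depend analytically on the particles.

\begin{LEMMA}\label{LEM:symplectic}
The points $p_1, \dots, p_n$ attached to $(B_n, \gamma_n)$ satisfy $\omega = (-1)^{n - 1} \sum_j p_j^* \Omega$.
\end{LEMMA}

\begin{proof}
Let $\Omega_m$ be the sum $\sum_j p_j^* \Omega$ formed from $(B_m, \gamma_m)$, so that $\Omega_1 = \omega_S$. It suffices to prove
\be\label{step}
    \Omega_m + \Omega_{m - 1} = (-1)^{m - 1} \frac{\dd u \wedge \dd v}{u v}.
\ee
By analyticity we may assume that $B_m$ and $B_{m - 1}$ are coprime. This does happen: by Lemma~\ref{LEM:bijection} all roots of $B_{m - 1}$ can be taken larger than $2$, then $X_{m - 1} \neq 0$ at these roots by \eqref{det}, and \eqref{B_rec} gives coprimality for generic $(u, v)$.

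Write $\gamma_m = (\gamma^1, \gamma^2)$, and let $\dd$ act at fixed $E$. Consider the rational function of $E$, with values in $2$-forms,
\[
    \frac{\dd \gamma^1 \wedge \dd \gamma^2}{\cF(E, \gamma_m)}.
\]
Poincar\'e residues commute with pullback. Hence its residue at a root of the denominator is the pullback of $\Omega$ by the corresponding point of $\Sigma$. The roots of $B_m$ contribute $\Omega_m$. The roots of $B_{m - 1}$, where $\gamma_m = \gamma_{m - 1}$, contribute $\Omega_{m - 1}$. The total is the coefficient of $E^{-1}$ at infinity, which is the right hand side of \eqref{step}.
\end{proof}

\subsection{Action-angle map}
Let $E_j = 2 \cosh \lambda_j > 2$ be a root of $B_n$. By \eqref{alternation} and Lemma~\ref{LEM:K}(ii), the number $\ell_{e^{\lambda_j}}(\gamma_n - o)$ has sign $(-1)^{n - j}$. Each application of $\rho$ reverses this sign. In view of \eqref{det} we can therefore define $\psi_j \in \bR$ by
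\be\label{psi}
    A_n(e^{\pm \lambda_j}) = \pm (-1)^{j - 1} \sqrt{\Delta(E_j)} \, e^{\mp \psi_j}.
\ee
The pair $(\psi_j, \lambda_j)$ is a global coordinate system on the component of $\Sigma \cap \{ E > 2 \}$ that contains $p_j$. By \eqref{Omega},
\be\label{Darboux}
    (-1)^{n - 1} p_j^* \Omega = \dd \psi_j \wedge \dd \lambda_j.
\ee

\begin{THEOREM}\label{THM:one_wall}
For every confining wall there is a real-analytic symplectomorphism from $P$ onto the open set
\[
    \{ (\xi_1, \dots, \xi_n) \in S^n \mid h(\xi_1) > \dots > h(\xi_n), \ h(\xi_j) > 2 \text{ for } j < n \}
\]
under which $2 H = h(\xi_1) + \dots + h(\xi_n)$. If $a + c \geq 0$, then $(\psi, \lambda)$ is a real-analytic diffeomorphism from $P$ onto $\bR^n \times \{ \lambda_1 > \dots > \lambda_n > 0 \}$, and
\be\label{action-angle}
    \omega = \sum_{j = 1}^n \dd \psi_j \wedge \dd \lambda_j, \qquad H = \sum_{j = 1}^n \cosh \lambda_j.
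\ee
\end{THEOREM}

\begin{proof}
For $j < n$ let $\xi_j \in S$ be the one-particle state whose coordinates \eqref{psi} are $(\psi_j, \lambda_j)$. Let $\xi_n$ be $\gamma_n(E_n) \in S$ if $n$ is odd, and its time reverse if $n$ is even. Then $h(\xi_j) = E_j$ for all $j$. The resulting map is analytic, and it is bijective by Lemma~\ref{LEM:bijection}. It is symplectic by Lemma~\ref{LEM:symplectic} and \eqref{Darboux}, hence it is an analytic diffeomorphism. The formula for $H$ is \eqref{B&H}. If $a + c \geq 0$, then $E_n > 2$, and we may use $(\psi_n, \lambda_n)$ for the last point too.
\end{proof}

\subsection{Duality and scattering}
Assume now that $a + c \geq 0$. For $l \in \bZ$, and with $E_j = 2 \cosh \lambda_j$, define
\be\label{mu}
    \mu_l = \sum_{j = 1}^n \frac{\sqrt{\Delta(E_j)} \cosh(\psi_j + l \lambda_j)}{\sinh \lambda_j \prod_{i \neq j} |E_j - E_i|}
    + \frac{a + c}{2 \prod_j (E_j - 2)} + \frac{(-1)^{n + l} (a - c)}{2 \prod_j (E_j + 2)}.
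\ee

\begin{THEOREM}\label{THM:inverse}
The inverse of the action-angle map is given, for $1 \leq m \leq n$, by
\be\label{Hankel}
    e^{q_1 + \dots + q_m} = \det [\mu_{i + j - m - 1}]_{i, j = 1}^m, \qquad
    v_1 \cdots v_m = \det [\mu_{i + j - m}]_{i, j = 1}^m.
\ee
The flow of $H$ and the map $\cD$ fix $\lambda$. They act on the angles by $\psi_j \mapsto \psi_j + t \sinh \lambda_j$ and $\psi_j \mapsto \psi_j + \lambda_j$, respectively.
\end{THEOREM}

\begin{proof}
The statement on the flow follows from \eqref{action-angle}. Since $U_n / B_n \sim u_1 / E$ at infinity, $u_1$ is the sum of the residues of $U_n / B_n$. By \eqref{psi},
\[
    U_n(E_j) = (-1)^{j - 1} \sqrt{\Delta(E_j)} \cosh \psi_j / \sinh \lambda_j.
\]
By \eqref{X}, the residues of $U_n$ at $2$ and $-2$ are $(-1)^n s / 2$ and $r / 2$. Hence $u_1 = \mu_0$.

Along a trajectory, $u_1(t)$ is thus a constant plus a positive combination of the functions $e^{\pm t \sinh \lambda_j}$, and it determines $(\psi, \lambda)$. Time reversal replaces $u_1(t)$ by $u_1(-t)$, so it acts by $(\psi, \lambda) \mapsto (-\psi, \lambda)$. The exchange $u_j \leftrightarrow v_j$, $a \leftrightarrow c$ preserves $B_n$ and interchanges $U_n$ with $V_n$. It turns $A_n(z)$ into $-z A_n(z^{-1})$, and so $\psi_j$ into $-\psi_j - \lambda_j$. This proves the statement on $\cD$, and shows that $u_1(l) = \mu_l$.

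Put $\tau_m = u_1 \cdots u_m$ and $\tau_0 = 1$. As the left end is free, the first equation in \eqref{discrete} holds for $1 \leq j < n$. Taking products, we get
\[
    \tau_m(l + 1) \tau_m(l - 1) = \tau_m(l)^2 + \tau_{m - 1}(l) \tau_{m + 1}(l) \qquad (1 \leq m < n).
\]
By the Desnanot--Jacobi identity, the determinants $\det [\mu_{l + i + j - m - 1}]_{i, j = 1}^m$ obey the same recursion. They agree with $\tau_m(l) > 0$ for $m = 0, 1$, hence for all $m \leq n$. The cases $l = 0, 1$ are \eqref{Hankel}.
\end{proof}

The theorem identifies the dual system in the sense of Ruijsenaars. Regard the $\lambda_j$ as positions. The $n$ determinants in the first formula of \eqref{Hankel} are in involution and have complete flows, and $(q, \theta)$ are global action-angle variables for them. The first of them, $\mu_0$, is a classical hyperbolic form of the $t = 0$ Koornwinder operator that appears in \cite{DE}.

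\begin{COROLLARY}\label{COR:scattering}
On the trajectory with initial data $(\psi, \lambda)$ we have, as $t \to \pm \infty$,
\[
    \theta_j(t) \to \pm \lambda_j, \qquad
    q_j(t) = \pm (\psi_j + t \sinh \lambda_j) + \Theta_j(\lambda) + o(1).
\]
With $\varphi(x) = \ln (2 \sinh (x / 2))$, the phase shifts have the factorized form
\be\label{shifts}
    \Theta_j = \ln \frac{\sqrt{\Delta(2 \cosh \lambda_j)}}{2 \sinh \lambda_j}
    + \sum_{i < j} \varphi(\lambda_i - \lambda_j) - \sum_{i > j} \varphi(\lambda_j - \lambda_i) - \sum_{i \neq j} \varphi(\lambda_i + \lambda_j).
\ee
\end{COROLLARY}

\begin{proof}
Write $\mu_l = \sum_z c_z z^l$, where $z$ runs over $e^{\pm \lambda_j}$ and $\pm 1$. By the Cauchy--Binet formula,
\[
    \tau_m = \sum_{|Y| = m} \prod_{z \in Y} c_z \prod_{\{ z, z' \} \subset Y} \frac{(z - z')^2}{z z'}.
\]
As $t \to \pm \infty$ the subset $Y = \{ e^{\pm \lambda_1}, \dots, e^{\pm \lambda_m} \}$ dominates exponentially. Since $e^{q_j} = \tau_j / \tau_{j - 1}$ and $\ln |E_i - E_j| = \varphi(|\lambda_i - \lambda_j|) + \varphi(\lambda_i + \lambda_j)$, the asymptotics of $q_j$ follow. We also get $\dot{q}_j \to \pm \sinh \lambda_j$ and $G_j \to 1$, whence $\theta_j \to \pm \lambda_j$.
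\end{proof}

For $H_\kappa$ we have $\Delta = (1 + \kappa e^\lambda) (1 + \kappa e^{-\lambda})$. The Lax matrix $\mathcal{L}$ of \cite{Pu} evolves isospectrally, and by the corollary it tends to a diagonal matrix with entries $e^{\pm \lambda_j}$. Hence $\det(z - \mathcal{L}) = z^n B_n(z + z^{-1})$. In particular its spectral invariants are in involution, which was also left open in \cite{Pu}.

\section{Chains with two walls}\label{SEC:two_walls}
Throughout this section $n \geq 2$ and both walls are repulsive. We call the pair of walls \emph{even} if $a_\pm = c_\pm = 0$, and \emph{generic} if $s_+ s_- r_+ r_- \neq 0$.

\subsection{Spectral curve}
Let $B, C, X, A$ be the objects \eqref{recursion}, \eqref{X} built from the right wall and the particles $2, \dots, n$. The roots of $B$ are $2 \cosh \lambda_j$, with $\lambda_1 > \dots > \lambda_{n - 1} > 0$. Let $\bar{B}, \bar{C}, \bar{X}, \bar{A}$ be the one-particle objects built from the left wall and $(u_1^{-1}, v_1^{-1})$. Note that $\bar{C} > 0$ does not depend on $E$. Define
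\be\label{T}
    T = \bar{B} B + \bar{C} C - \langle \bar{X}, X \rangle, \qquad
    f = B / \bar{C}, \qquad
    M(z) = B \bar{A} - \bar{C} A.
\ee
By \eqref{o}, \eqref{H_uv} and \eqref{B&H},
\be\label{T0}
    T = T_0 + (E^n - 2 H E^{n - 1} + \cdots), \qquad
    T_0 = \frac{(-1)^{n + 1} s_+ s_-}{2 (E - 2)} + \frac{r_+ r_-}{2 (E + 2)},
\ee
where the bracket is a polynomial. Expanding $N(B \bar{X} - \bar{C} X)$ with the help of \eqref{det}, we obtain the basic identity
\be\label{Phi}
    \Phi(E) := (E^2 - 4) (\Delta_- f^2 + T f + \Delta_+) = -\bar{C}^{-2} (z - z^{-1})^2 M(z) M(z^{-1}).
\ee

Let $\cA$ be the affine space of all sums of $T_0$ and a real monic polynomial of degree $n$. For $T \in \cA$ the double poles of $T^2 - 4 \Delta_+ \Delta_-$ cancel, so
\be\label{R}
    R(E) = (E^2 - 4) (T^2 - 4 \Delta_+ \Delta_-)
\ee
is a monic polynomial of degree $2 n + 2$. Let $\cT$ be the set of $T \in \cA$ for which there are numbers $g_1 > \dots > g_n > 2$ with
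\be\label{cT}
    (-1)^j T(g_j) \geq 2 \sqrt{\Delta_+(g_j) \Delta_-(g_j)} \qquad (1 \leq j \leq n).
\ee
For even walls we also allow $g_n = 2$. By interpolation, the $g_j$ and the excesses in \eqref{cT} can be prescribed freely, and they determine $T$ continuously. Hence $\cT$ is connected.

\begin{LEMMA}\label{LEM:M}
At every point of $P$ we have $T \in \cT$. If the walls are not even, then $z^{n - 1} (z^2 - 1) M(z)$ is a polynomial of degree $2 n + 1$ with simple real zeros $z_0, \dots, z_{2 n}$. Of these, $z_0$ is negative, $n$ lie in $(0, 1)$, and $n$ lie in $(1, \infty)$.
\end{LEMMA}

\begin{proof}
We have
\be\label{M_asymp}
    M \sim z^n / u_1 \quad (z \to \infty), \qquad M \sim -z^{1 - n} / v_1 \quad (z \to 0).
\ee
By \eqref{psi}, $M(e^{\pm \lambda_j})$ has sign $\pm (-1)^j$. By \eqref{o}, $M$ has at most simple poles at $\pm 1$, and its residue at $1$ is $(-1)^n (|B(2)| s_- + \bar{C} s_+) / 2$. Put $\lambda_0 = \infty$ and $\lambda_n = 0$.

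If the walls are not even, this residue is non-zero. Then $M$ has an odd number of zeros in each interval $(e^{\lambda_j}, e^{\lambda_{j - 1}})$, $1 \leq j \leq n$, and in each reciprocal interval. Counting degrees gives the second claim. For even walls the same sign changes occur for $j < n$, and $M$ is regular and has a zero in $(e^{-\lambda_{n - 1}}, e^{\lambda_{n - 1}})$.

In both cases let $g_j$ be the value of $E$ at the zero belonging to the index $j$. There $f$ has sign $(-1)^{j - 1}$, and $-T = \Delta_- f + \Delta_+ / f$ by \eqref{Phi}. The inequality of arithmetic and geometric means gives \eqref{cT}.
\end{proof}

\begin{LEMMA}\label{LEM:gaps}
For $T \in \cT$ the roots of $R$ are real, and they can be ordered as
\[
    e_0 > e_1 \geq e_2 > e_3 \geq e_4 > \dots > e_{2 n - 1} \geq e_{2 n} > e_{2 n + 1}.
\]
On the gap $J_j = [e_{2 j}, e_{2 j - 1}]$ we have $(-1)^j T \geq 2 \sqrt{\Delta_+ \Delta_-} > 0$. Moreover, $e_{2 n} = 2$ for even walls, and $e_{2 n} > 2$ otherwise.
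\end{LEMMA}

\begin{proof}
By \eqref{cT}, $T$ has zeros $t_j$ with $t_1 > g_1 > t_2 > \dots > t_n > g_n$, and $R(t_j) < 0 \leq R(g_j)$. If $s_+ s_- > 0$, the pole of $T_0$ at $2$ forces another zero $t_{n + 1} \in (2, g_n)$. Otherwise $T_0 = 0$, and we put $t_{n + 1} = 2$. Unless the walls are even, $R(t_{n + 1}) < 0$. Then $R$ has at least two roots, counted with multiplicity, in each interval $(t_{j + 1}, t_j)$. It also has one above $t_1$ and one below $t_{n + 1}$, and this exhausts its degree. For even walls the same count applies, except that the last three roots are $-2$, $2$, and a zero of $T^2 - 4 \Delta_+ \Delta_-$ in $[g_n, t_n)$. In all cases $J_j$ is the part of $[t_{j + 1}, t_j]$ where $R \geq 0$, and it contains $g_j$.
\end{proof}

\subsection{Actions}
For $T \in \cT$ define
\be\label{I}
    I_j = \frac{1}{\pi} \int_{J_j} \arcosh \bigg( \frac{|T(E)|}{2 \sqrt{\Delta_+(E) \Delta_-(E)}} \bigg) \frac{\dd E}{\sqrt{E^2 - 4}}
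    \qquad (1 \leq j \leq n).
\ee
Thus $I_j \geq 0$, with equality exactly when $J_j$ is a point. We regard $I = (I_1, \dots, I_n)$ also as a function on $P$.

\begin{LEMMA}\label{LEM:I}
Near each point of $\cT$, the map $I$ extends to an analytic local diffeomorphism from $\cA$ to $\bR^n$. An upper bound on $\sum_j I_j$ implies an upper bound on $H$, uniformly for bounded couplings. In particular $I \colon P \to \bR^n$ is analytic and proper.
\end{LEMMA}

\begin{proof}
Put $Q = (-1)^j T / (2 \sqrt{\Delta_+ \Delta_-})$. Then $2 \pi I_j$ is the integral of $\ln (Q + \sqrt{Q^2 - 1}) \, \dd \lambda$ over a thin contour around the gap in the $\lambda$-plane. For even walls and $j = n$ we use the doubled gap, symmetric about $\lambda = 0$, and halve the result. The contour encloses two zeros of $Q^2 - 1$, and it can be kept fixed when $T$ varies slightly. This gives the analytic extension. Its derivative in the direction of a polynomial $p$ of degree less than $n$ is
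\be\label{dI}
    \dd I_j(p) = \frac{(-1)^j}{\pi} \int_{J_j} \frac{p \, \dd E}{\sqrt{R}}.
\ee
The integral here is half of a contour integral around $J_j$. If $J_j$ is a point, it is a non-zero multiple of the value of $p$ there. If all $\dd I_j(p)$ vanish, then $p$ has a zero in each of the $n$ gaps, so $p = 0$.

The monic polynomial $\hat{T} = (E^2 - 4) T$ has the zeros $t_1 > \dots > t_{n + 1} \geq 2$ of the previous proof, and one more zero $t_{n + 2} < 2$. Their sum is $2 H$, so $2 H \leq (n + 2) t_1$. The zero $t_{n + 1}$ is bounded in terms of the couplings, because
\[
    4 \prod_{j \leq n + 1} (t_j - 2) \leq |\hat{T}(2)| + |\hat{T}(-2)| = 2 |s_+ s_-| + 2 |r_+ r_-|.
\]
Let $t_1$ be large, so that $t_1 / 2 > t_{n + 1}$. The points of $[t_1 / 2, t_1]$ at distance at least $t_1 / (8 n + 16)$ from all zeros of $\hat{T}$ form a set of length at least $t_1 / 4$. On this set $|T| / (2 \sqrt{\Delta_+ \Delta_-}) \geq c_0 t_1^{n - 1}$, with a uniform constant $c_0 > 0$. The set therefore lies in the gaps, and $4 \pi \sum_j I_j \geq \ln (c_0 t_1^{n - 1})$. Properness now follows from Proposition~\ref{PROP:complete}.
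\end{proof}

\subsection{Separated variables}
In this subsection the walls are generic. The zeros $z_i$ of Lemma~\ref{LEM:M} are analytic functions on $P$, and by \eqref{Phi} the numbers $\nu_i = z_i + z_i^{-1}$ are the $2 n + 1$ roots of the polynomial $\Phi$. Put
\be\label{y}
    y_i = (z_i - z_i^{-1}) \, (T + 2 \Delta_- f)(\nu_i), \qquad \text{so that} \qquad y_i^2 = R(\nu_i).
\ee
The formula for $y_0$ has an apparent pole where $z_0 = -1$, which is a proper analytic subset by the next lemma. However, a quotient of analytic germs whose square is analytic is itself analytic, by unique factorization. So every $y_i$ is analytic on $P$.

\begin{LEMMA}\label{LEM:separation}
A point of $P$ is determined by $T$ and the pairs $(z_i, y_i)$. There is a dense open set $P' \subset P$ on which the $\nu_i$ are distinct and different from $\pm 2$, and the numbers $y_i$ and $R(\pm 2)$ are non-zero. On $P'$ we have
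\be\label{omega_sep}
    2 \omega = \sum_{i = 0}^{2 n} \frac{(\dd T)(\nu_i) \wedge \dd \nu_i}{y_i},
\ee
where $\dd T$ is taken at fixed $E$.
\end{LEMMA}

\begin{proof}
By \eqref{y}, the data determine $f(\nu_i)$ for the $n$ zeros $z_i > 1$. Hence they determine $f$, and with it $B$ and $\bar{C}$. The zeros $z_i$ fix $M$ up to a constant factor, which is determined by \eqref{Phi} and the sign of $M$ at $+\infty$. Now \eqref{M_asymp} gives $(u_1, v_1)$. Then \eqref{T} gives $A$ and hence $X$, and Lemma~\ref{LEM:bijection} gives the remaining particles.

The same argument shows that the map $(f, T) \colon P \to \bR^n \times \cA$ has finite fibres, since $\Phi$ leaves finitely many choices for the $z_i$. It is therefore a local diffeomorphism on a dense open set, and it suffices to check the listed conditions for generic $(f, T)$. The values $\Phi(\pm 2)$ depend only on $f$, and are non-zero for generic $f$. For generic fixed $f$, the other conditions exclude finitely many values of the constant term of $T$. Indeed, the $\nu_i$ solve $-T = \Delta_- f + \Delta_+ / f$, the equation $y_i = 0$ means that $\Delta_- f^2 = \Delta_+$ at $\nu_i$, and $R(\pm 2)$ are non-constant affine functions of that term.

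On $P'$ we apply the residue theorem to the rational function of $z$, with values in $2$-forms,
\[
    z^{-1} \, \dd \ln f \wedge \dd \ln (M / \bar{C}),
\]
where $\dd$ acts at fixed $z$. It is regular at $\pm 1$, and its residue at $z_i$ is $\dd \ln z_i \wedge \dd \ln f(\nu_i)$. At $z = e^{\pm \lambda_j}$ we have $M / \bar{C} = -A$, so by \eqref{psi} each of these two residues is $-\dd \psi_j \wedge \dd \lambda_j$. By \eqref{M_asymp}, the residues at $0$ and $\infty$ add up to $\dd \ln \bar{C} \wedge \dd \ln (v_1 / u_1) = -2 \omega_{S_-}$. Theorem~\ref{THM:one_wall}, applied to the particles $2, \dots, n$, now gives
\[
    2 \omega = \sum_i \dd \ln z_i \wedge \dd \ln f(\nu_i).
\]
Differentiating $\Phi(\nu_i) = 0$, we get $(T + 2 \Delta_- f) \, \dd \ln f + \dd T \equiv 0$ at $E = \nu_i$, modulo $\dd z_i$. Since $\dd \nu_i = (z_i - z_i^{-1}) \, \dd \ln z_i$, formula \eqref{omega_sep} follows.
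\end{proof}

\begin{PROPOSITION}\label{PROP:torus}
For generic walls, $I$ is the momentum map of an effective Hamiltonian action of $\bR^n / 2 \pi \bZ^n$ on $P$, and $I(P) = [0, \infty)^n$.
\end{PROPOSITION}

\begin{proof}
By Lemma~\ref{LEM:I}, the polynomials $\pi_j = -\partial T / \partial I_j$ form a basis of the polynomials of degree less than $n$. Formula \eqref{omega_sep} reads
\[
    \omega = \sum_{j = 1}^n \chi_j \wedge \dd I_j, \qquad \chi_j = \frac{1}{2} \sum_i \frac{\pi_j(\nu_i) \, \dd \nu_i}{y_i}.
\]
So the forms $\chi_j, \dd I_j$ are a symplectic coframe on $P'$. In particular, the $I_j$ are in involution. Their flows preserve $T$, and are complete because $I$ is proper. Since $I_j \geq 0$ and $\dd I_j \neq 0$ on $P'$, all $I_j$ are positive there.

Fix $\sigma \in \bR^n$, and let a dot denote the derivative along the Hamiltonian vector field of $\sum_j \sigma_j I_j$. On $P'$ we have
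\be\label{Abel}
    \sum_i \frac{\pi_j(\nu_i) \, \dot{\nu}_i}{y_i} = 2 \sigma_j, \qquad\quad
    \sum_i \frac{p(\nu_i) \, \dot{z}_i}{z_i y_i} = 0 \quad \text{if } \deg p \leq n.
\ee
The first relation says that $\chi_j$ takes the value $\sigma_j$ on this field. For the second, differentiation of $\Phi(\nu_i) = 0$ gives $\dot{z}_i / (z_i y_i) = -\dot{f}(\nu_i) / \Phi'(\nu_i)$. The residues of $p \dot{f} / \Phi$ add up to zero, since the numerator has degree at most $2 n - 1$.

Let $P^\circ \supset P'$ be the set where all $I_j > 0$. There $R$ has simple roots. As $\dot{\nu}_i / y_i = 2 \dot{y}_i / R'(\nu_i)$, this quotient extends continuously to $P^\circ$, and it vanishes wherever the vector field does. By \eqref{Abel}, the field has no zero in $P^\circ$ unless $\sigma = 0$. Thus $I$ is a submersion on $P^\circ$. The set $I(P^\circ)$ is open in $(0, \infty)^n$, and it is closed there by properness. Hence $I(P) = [0, \infty)^n$.

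Next take an orbit that starts in $P'$. Along it the points $(z_i, y_i)$ move on the fixed smooth hyperelliptic curve
\[
    \Gamma \colon \ y^2 = R(z + z^{-1}),
\]
which has $4 n + 4$ branch points and genus $2 n + 1$. Its holomorphic differentials are spanned by $\pi_j(E) \, \dd E / y$ and by $p(E) \, \dd z / (z y)$ with $\deg p \leq n$. The former are even and the latter are odd under $(z, y) \mapsto (z^{-1}, y)$. By continuity, \eqref{Abel} holds along the whole orbit as a statement about these differentials.

Let $\alpha_j$ be the oval of $y^2 = R(E)$ over $J_j$. By \eqref{dI} it can be oriented so that $\oint_{\alpha_j} \pi_l \, \dd E / y = 2 \pi \delta_{j l}$. Let $\alpha_j'$ and $\alpha_j''$ be its two lifts to $\Gamma$. These $2 n$ cycles are disjoint and have connected complement, so they are part of a basis of $H_1(\Gamma, \bZ)$. Odd differentials have zero period on $\alpha_j' + \alpha_j''$. By \eqref{Abel}, the time one map shifts the Abel image of the divisor $\sum_i (z_i, y_i)$ by the periods of the real homology class
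\[
    \sum_{j = 1}^n \frac{\sigma_j}{2 \pi} (\alpha_j' + \alpha_j'').
\]
This shift belongs to the period lattice if and only if $\sigma \in 2 \pi \bZ^n$. The degree of the divisor equals the genus, and the divisor is non-special because the $z_i$ are distinct. It is therefore determined by its Abel image, and by Lemma~\ref{LEM:separation} it determines the point of $P$. So the time one map fixes a given point of $P'$ exactly when $\sigma \in 2 \pi \bZ^n$. Since $P'$ is dense, the proposition follows.
\end{proof}

\subsection{Birkhoff coordinates}
We shall use the theorem of Karshon and Ziltener \cite{KZ} that a Hamiltonian action of a compact Lie group on a contractible symplectic manifold, with proper momentum map, is equivariantly symplectomorphic to a linear action.

\begin{THEOREM}\label{THM:Birkhoff}
Suppose that both walls are repulsive. There is a diffeomorphism $(\mathsf{x}, \mathsf{y})$ from $P$ onto $\bR^{2 n}$ such that
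\be\label{Birkhoff}
    \omega = \sum_{j = 1}^n \dd \mathsf{x}_j \wedge \dd \mathsf{y}_j, \qquad
    I_j = \half (\mathsf{x}_j^2 + \mathsf{y}_j^2),
\ee
where $I_j$ is the action \eqref{I}. The function $T$ maps $P$ onto $\cT$, and $I \colon \cT \to [0, \infty)^n$ is a homeomorphism. The coefficients of $T$, among them $H$, are real-analytic functions of $I$ on the closed orthant.
\end{THEOREM}

\begin{proof}
Let the walls first be generic. By Proposition~\ref{PROP:torus} and \cite{KZ}, there are global Darboux coordinates in which $I = I^0 + \half \sum_j (\mathsf{x}_j^2 + \mathsf{y}_j^2) \, \mathsf{w}_j$, with weights $\mathsf{w}_j \in \bZ^n$. The action is effective, so the weights form a basis of $\bZ^n$. The image is the orthant, so $I^0 = 0$ and the weights are the standard basis vectors. This proves \eqref{Birkhoff}.

For general repulsive walls, replace $a_\pm$ by $a_\pm + \epsilon$. For small $\epsilon > 0$ the new walls are repulsive and generic. In the coordinates of Lemma~\ref{LEM:uv} neither $P$ nor $\omega$ changes, and $H \leq H^\epsilon$. By Lemma~\ref{LEM:gaps}, the contours in \eqref{dI} can locally be chosen independent of $\epsilon \geq 0$. Hence $\dd I_j^\epsilon \to \dd I_j$ locally uniformly with all derivatives. The $I_j$ are therefore in involution, and their flows, which are complete, are $2 \pi$-periodic. So \cite{KZ} applies again.

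It remains to identify $I^0$ and the weights. By Lemma~\ref{LEM:I}, the points at which $I^\epsilon = 0$ stay in a compact set. Let $\zeta$ be a limit point of them as $\epsilon \to 0$. It is a fixed point of the action, and all its gaps are points, so $I(\zeta) = 0$. By continuity, the character of the isotropy representation at $\zeta$ is $2 \sum_j \cos \sigma_j$. The weights are thus the standard basis vectors up to sign, and the signs are positive because $I \geq 0$. This proves \eqref{Birkhoff} in general.

The fibres of $I \colon P \to [0, \infty)^n$ are single orbits, and $T$ is invariant. So $T = F(I)$ on $P$, for a continuous map $F \colon [0, \infty)^n \to \cT$ with $I \circ F = \mathrm{id}$. The set $\{ T \in \cT \mid F(I(T)) = T \}$ is closed and non-empty. It is open because $I$ is locally injective. As $\cT$ is connected, this set is all of $\cT$. Finally, $F$ is analytic by Lemma~\ref{LEM:I}.
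\end{proof}

In particular, \eqref{cT} characterizes the spectral data that occur. Each joint level set is a single torus, whose dimension is the number of open gaps, and every motion is quasi-periodic.

\begin{COROLLARY}\label{COR:symmetry}
Consider two $n$-particle chains with repulsive walls. If they have the same function $\Delta_+ \Delta_-$ and the same number $r_+ r_-$, then their Hamiltonians are conjugate by a symplectomorphism of $P$.
\end{COROLLARY}

\begin{proof}
The polar part of $\Delta_+ \Delta_-$ at $E = 2$ determines $s_+ s_- \geq 0$, and it vanishes exactly for even walls. So the two chains share $T_0$, the set $\cT$ and the map \eqref{I}. By Theorem~\ref{THM:Birkhoff}, their Hamiltonians are the same function of the actions.
\end{proof}

To make this explicit, take a wall with $W = \prod_{i = 1}^4 (1 + \beta_i w)$, where $\beta_i > 0$ and $k > 0$. Write the $\beta_i$ as $\sqrt{k} \, e^{(\pm m_1 \pm m_2 \pm m_3) / 2}$, with an even number of minus signs. Then
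\[
    r = 8 \sqrt{k} \prod_{i = 1}^3 \sinh \frac{m_i}{2}, \qquad
    (E^2 - 4) \Delta = k \prod_{i = 1}^3 (E + 2 \cosh m_i).
\]
The second identity is checked by comparing the two leading coefficients and the values at $E = \pm 2$. Up to canonical equivalence, the chain with two such walls therefore depends only on $k_+ k_-$ and on the six numbers $m_i^\pm$, modulo all permutations and all even sign changes. This is the Weyl group of type $D_6$. The evident symmetries of \eqref{H} only permute the $\beta_i$ within each wall or interchange the two walls.

\begin{COROLLARY}\label{COR:KAM}
For every pair of repulsive walls, $\det (\partial^2 H / \partial I^2) \neq 0$ on an open subset of $(0, \infty)^n$ of full measure.
\end{COROLLARY}

\begin{proof}
By analyticity it suffices to find one point where the determinant is non-zero. Let $\Delta_+ \Delta_-$ have order $E^{2 e}$ at infinity, and put $d = n - e$. Then $d \geq 1$. Consider
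\[
    T = T_0 + \prod_{l = 1}^n \big( E - \exp(L + \eta_l) \big), \qquad L \to +\infty,
\]
with $\eta$ in a small fixed complex neighbourhood of a real point with $\eta_1 > \dots > \eta_n$. For real $\eta$ and large $L$ we have $T \in \cT$. In the variable $x = E \exp(-L)$, the roots of $R$ merge in pairs at $\exp \eta_1, \dots, \exp \eta_n$ and $0$. The first $n$ pairs solve $T = \pm 2 \sqrt{\Delta_+ \Delta_-}$, so their widths have exact order $\exp(-d L)$. The last pair tends to $E = \pm 2$, so its width has exact order $\exp(-L)$.

The gap $J_j$ joins the pairs $j + 1$ and $j$. Away from the pairs, the integrand of $\pi \, \partial I_j / \partial \eta_l$ in \eqref{dI} tends to $(x^{-1} - (x - \exp \eta_l)^{-1}) \, \dd x$. Near a pair $x_* \pm \epsilon$ it has the form $\phi(x) \, \dd x / \sqrt{(x - x_*)^2 - \epsilon^2}$, where $\phi$ is holomorphic and converges as $L \to \infty$. Integrating these terms gives
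\[
    \pi \frac{\partial I_j}{\partial \eta_l} = L \big( d \, (\delta_{j l} - \delta_{j + 1, l}) + \delta_{j n} \big) + o(L),
\]
uniformly in $\eta$. The matrix in brackets is invertible, since summing its rows over $j \geq i$ gives $d \, \delta_{i l} + 1$. By Cauchy's estimates, $\partial^2 I / \partial \eta^2 = o(L)$. As $2 H = \exp(L) \sum_l \exp \eta_l$, we also have $\partial H / \partial I = O(\exp(L) / L)$. The chain rule now gives
\[
    \Big( \frac{\partial I}{\partial \eta} \Big)^t \, \frac{\partial^2 H}{\partial I^2} \, \frac{\partial I}{\partial \eta}
    = \half \exp(L) \big( \diag (\exp \eta_1, \dots, \exp \eta_n) + o(1) \big),
\]
which is non-singular for large $L$.
\end{proof}

\section{Discussion}\label{SEC:Discussion}
A wall influences the action-angle picture through one rational function, $\Delta$, and the signs of $s$ and $r$. With one wall, $\Delta$ gives the boundary phase shift in \eqref{shifts}. With two walls only the product $\Delta_+ \Delta_-$ and the sign of $r_+ r_-$ remain, which explains why couplings can pass from one end of the chain to the other.

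Some cases are not covered. Theorem~\ref{THM:one_wall} allows an attractive wall, but Theorem~\ref{THM:Birkhoff} requires both walls to be repulsive. Otherwise the sign count of Lemma~\ref{LEM:M} breaks down, and we do not know whether global Birkhoff coordinates exist. The actions in that theorem are explicit and analytic, while the Cartesian coordinates are only shown to exist and to be smooth. We have not treated the boundary interactions of P\"oschl--Teller type \cite{D95, DE}, nor the $r$-matrix and Poisson--Lie interpretation asked for in \cite{Pu}.

Corollary~\ref{COR:symmetry} also raises a quantum question. It would be interesting to know whether the spectrum of the quantum chain with two walls is invariant under the same Weyl group, and whether the symmetry is realized by explicit integral operators.

\end{document}
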